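# Sixteen meridians and the Bimonster cover of the cubic threefold locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looijenga proved that a regular neighborhood of the cubic threefold locus in Allcock's ball quotient has a universal reflection cover with the Bimonster as Galois group. We give a short proof. Sixteen meridians based at one point generate the Galois group and satisfy the relations of the Bimonster. The cover itself is glued from two pieces, and rigidity makes the gluing maps unique.

## Introduction

Allcock's monstrous proposal [A1] relates a 13-dimensional ball quotient to the Bimonster $\mathcal G=\mathbf M\wr\mu_2$, where $\mathbf M$ is the Monster. We recall the setting.

Let $\mathcal E$ be the ring of Eisenstein integers and put $\theta=\sqrt{-3}$. The hermitian $\mathcal E$-lattice $\mathbb L_k$ has a basis of $k$ vectors of norm 3, in which consecutive vectors have inner product $\theta$ and the others are perpendicular. For $k=1,2,3,4$ the underlying integral lattices are $A_2,D_4,E_6,E_8$. Let $\mathbb H$ be spanned by two isotropic vectors with inner product $\theta$. The lattice $\mathbb L=3\mathbb L_4\perp\mathbb H$ has signature $(13,1)$ and defines a ball $\mathbb B$ and an orbifold $\mathcal X=\mathrm{PU}(\mathbb L)\backslash\mathbb B$.

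A *root* is a vector of norm 3. It determines a complex reflection of order three, a *triflection*, whose fixed locus is its *mirror*. The mirrors map onto a divisor $D\subset\mathcal X$. A *reflection cover* of an open subset of $\mathcal X$ is a branched cover that is an orbifold cover off $D$ and has ramification of order at most two along $D$. The *cubic threefold locus* $K\subset\mathcal X$ is the image of the 10-ball perpendicular to a copy of $\mathbb L_3$.

Looijenga's theorem [L, Thm. 6.1] says that a regular neighborhood of $K$ has a universal reflection cover with group $\mathcal G$. It is Theorem 4.1 below. For all of $\mathcal X$, Allcock and Basak [AB] showed that the group is $\mathcal G$ or $\mu_2$. Engel and Looijenga [EL] settled the proposal by extending Looijenga's cover, taking his theorem as input. (They mention another manuscript on the proposal, which we have not seen.) We use none of these three theorems.

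The proof in [L] classifies thirteen conjugacy classes of subgroups of $\mathcal G$ and thirteen orbits of sublattices of $\mathbb L$. It matches them stratum by stratum, through a study of cubic threefolds with several singular points, and then uses the simple connectivity of a complex of subgroups of $\mathcal G$.

We need none of these steps. We choose one point through which all the pieces of $K$ and all their double intersections pass. The fundamental group of each is generated by a subdiagram of a single $Y_{555}$ diagram. This gives both the upper bound for the Galois group and the existence of gluing maps. The subdiagrams have trivial centralizer in $\mathcal G$, so the gluing maps are unique, and the cocycle condition reduces to a check at the base point.

Several ideas come from earlier work. From [L] we take the plan of gluing along the branches of $K$, the use of the mod 2 homology of cubic threefolds, the passage through genus four curves, and a lattice argument in Lemma 2.1. The role of $\mathfrak S_{12}$ was observed by Heckman [He]. Meridians satisfying the diagram relations go back to Basak [B2], and bounding the group by a presentation of $\mathcal G$ is the method of [He] and [AB].

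Part I proves the main theorem, granting Theorem 4.2, which collects what we need about cubic threefolds. Part II proves Theorem 4.2.

**Conventions.** Fundamental groups and covers are those of orbifolds, whose local groups need not act effectively. A *torsor* is a principal $\mathcal G$-cover, possibly disconnected. We write $\{i,j,k\}=\{1,2,3\}$ when these letters index arms of a diagram.

# PART I: THE BIMONSTER AS A FUNDAMENTAL GROUP

## 1. The Bimonster and its diagram

Let $Y$ be the tree with sixteen *nodes* formed by the three strings

$$a-b_i-c_i-d_i-e_i-f_i\qquad(i=1,2,3).$$

Let $Y^i=Y\smallsetminus\{c_i,d_i,e_i,f_i\}$, a subtree with twelve nodes. A *transvection representation* of a tree assigns to each node $v$ a transvection $x\mapsto x+(x\cdot\delta_v)\delta_v$ of a 10-dimensional symplectic $\mathbb F_2$-space, with $\delta_v\cdot\delta_w=1$ exactly when $v,w$ are adjacent.

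The adjacency matrix of a string of eleven nodes has rank 10 over $\mathbb F_2$. If the tree contains such a string, the $\delta_v$ therefore span the space, and the representation is unique up to isomorphism. This applies to $Y^i$.

We use three known facts. The first is the Ivanov–Norton theorem [Iv, No] in the form of [CNS, CP]; see [Ki, Thm. C] for this formulation. For the other two see [CNS] and [At, pp. 232–233].

* **(B1)** $\mathcal G$ is the Coxeter group of $Y$ modulo the six relations $f_i=f_{ij}$, where $f_{ij}=(ab_ib_jb_kc_ic_jd_i)^9$.
* **(B2)** The subgroup $\langle Y^i\rangle\subset\mathcal G$ is the full orthogonal group $O^-_{10}(2){:}2$, and its natural module is a transvection representation of $Y^i$.
* **(B3)** The string $Y^i\smallsetminus\{b_i\}$ generates a copy of $\mathfrak S_{12}$, which is the centralizer of $\langle c_i,d_i,e_i,f_i\rangle\cong\mathfrak S_5$.

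The groups $\mathfrak S_4$, $\mathfrak S_5$, $\mathfrak S_{12}$, $O^-_{10}(2){:}2$ and $\mathcal G=\operatorname{Aut}(\mathbf M\times\mathbf M)$ have trivial center and only inner automorphisms [At].

Put $I=\{b_1,b_2,b_3,c_1,c_2,c_3\}$.

**Lemma 1.1.** *If $J\subset I$ has two elements, then $\langle Y\smallsetminus J\rangle$ has trivial centralizer in $\mathcal G$.*

*Proof.* Some arm misses $J$, say the third. By (B3) the centralizer lies in $\mathfrak S_{12}$. There it centralizes a Young subgroup of type $(4,1,7)$, $(4,4,4)$, $(4,3,5)$ or $(5,2,5)$. The first three have trivial centralizer. The last has centralizer $\langle a\rangle$, and $a$ does not commute with $b_3$. ∎

## 2. Reflection covers and marked orbifolds

### 2.1. The modified orbifold

Let $z\in\mathbb B$ lie over $x\in\mathcal X$. The roots perpendicular to $z$ span a lattice $\mathbb L_{k_1}\perp\dots\perp\mathbb L_{k_m}$ with all $k_\nu\le4$ [A2, Thm. 3]. For $k\le 4$, the orbit space of the triflection group $G(\mathbb L_k)$, with its discriminant, is isomorphic to that of $\mathfrak S_{k+1}$ acting on $\mathbb C^k$ [OS].

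The quotient of a neighborhood of $z$ by the triflections fixing $z$ thus has a smooth Galois cover with reflection group

$$W_x=\mathfrak S_{k_1+1}\times\dots\times\mathfrak S_{k_m+1}.$$

This cover is canonical, being defined by the squares of the meridians. The action of the stabilizer of $z$ therefore lifts to a finite group $G_x$ with $W_x$ as a normal subgroup. These covers, with the groups $G_x$, are the charts of an orbifold $X$, the *modification* of $\mathcal X$.

The reflection covers of a connected open set $U$ are its orbifold covers as a subset of $X$. So a universal one exists, with group $\pi_1(U)$. Regular neighborhoods are taken compatibly with the stratification by mirrors and isotropy. The deformation retraction of such a neighborhood onto $K$ lifts to the charts. Our task is thus to compute $\pi_1(K)$, where $K$ carries the local groups $G_x$.

### 2.2. Blocks and markings

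A *block of degree $n$* at $x$ is a subgroup $\mathfrak S_n$ of a factor of $W_x$ that permutes $n$ of its letters and fixes the rest. Two distinct blocks are *compatible* if they commute or one contains the other. A *marking* is an ordered tuple of pairwise compatible blocks. Its *type* records the degrees and the inclusions.

The points with a marking of type $\tau$ form an orbifold $X_\tau$. A chart is the common fixed locus of the blocks in a chart of $X$, with the subgroup of $G_x$ that normalizes each block. Subscripts as in $X_4$, $X_{4,2}$, $X_{4,4,4}$ refer to commuting blocks of those degrees.

For such types, dividing the local groups by the blocks gives an orbifold $\bar X_\tau$. If all degrees are 4 or 5, the blocks have no center and no outer automorphisms. Hence

$$\pi_1(X_\tau)=(\text{product of the blocks})\times\pi_1(\bar X_\tau),$$

where the second factor is the centralizer of the first.

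In $\bar X_4$, the locus where the marked block lies in a block of degree 5 is a smooth divisor $C\cong\bar X_5$. In the ball $\mathbb B^{10}$ of $\mathbb L_3^\perp$, let $\mathcal H_c$ be the union of the mirrors of the roots that span an orthogonal summand of $\mathbb L_3^\perp$.

**Lemma 2.1.** *The orbifolds $X_4$ and $X_5$ are connected. Moreover, $\bar X_5$ is the modification of $\mathrm{PU}(\mathbb L_4^\perp)\backslash\mathbb B^9$, and $\bar X_4\smallsetminus C$ is the modification of $\mathrm{PU}(\mathbb L_3^\perp)\backslash(\mathbb B^{10}\smallsetminus\mathcal H_c)$.*

*Proof.* Any $\mathbb L_4\subset\mathbb L$ is an orthogonal summand. The integral lattice underlying its complement is unimodular, and such a Lorentzian Eisenstein lattice is determined by its rank [B1, Lemma 2.6]. So all copies of $\mathbb L_4$ are equivalent, and $X_5$ is connected.

Let $M\subset\mathbb L$ be a copy of $\mathbb L_3$. The embedding of $E_6$ in the even unimodular lattice of signature $(26,2)$ is unique up to isometry [Ni, Thm. 1.14.4], so $M$ lies in an $E_7$. Take a root $r$ of this $E_7$ outside $M$. Its component perpendicular to $M$ has positive norm. Hence $M+\mathcal Er$ is a positive definite indecomposable root lattice of rank four, that is, an $\mathbb L_4$. So every component of $\bar X_4$ meets $C$, and $X_4$ is connected.

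We have $\mathrm U(\mathbb L_4)=G(\mathbb L_4)$ and $\mathrm U(\mathbb L_3)=\{\pm1\}\times G(\mathbb L_3)$ [A2, Table 1]. In the second case $-1$ acts nontrivially on the discriminant group $\mathbb Z/3$. For $M$ of either type, the stabilizer of $M$ in $\mathrm{PU}(\mathbb L)$ therefore maps onto $\mathrm{PU}(M^\perp)$ with kernel $G(M)$.

Finally, a root $r$ spans an orthogonal summand of $\mathbb L_3^\perp$ exactly when its complement there is unimodular. This means that $\mathbb L_3$ and $r$ lie in an $\mathbb L_4$. Both descriptions now follow from the definition of the charts. ∎

In particular, $K$ is the set of points that have a block of degree 4.

### 2.3. Gluing

A marking by two blocks of degrees 4 or 5 is an *edge*, and a marking by three is a *triangle*. The following is a standard form of descent.

**Lemma 2.2.** *Suppose given covers of $X_4$ and $X_5$ and, on every orbifold of edges, an isomorphism between the two pull-backs. Assume that reversing an edge inverts the isomorphism, and that the cocycle condition holds on all triangles. Then these data come from a cover of $K$.*

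*Likewise, sections of a cover of $K$ over $X_4$ and $X_5$ that agree on all edges come from a section over $K$.*

*Proof.* For $x\in K$, the sets of compatible blocks of degrees 4 and 5 form a simplicial complex $\Sigma_x$. It is the join of a point for each factor $\mathfrak S_4$ of $W_x$ and a cone over five points for each factor $\mathfrak S_5$. So it is contractible, and the data identify the fibers attached to its vertices with a single set $P_x$.

Let $y$ be a point over $K$ in a small chart at $x$. Then $\Sigma_y$ is the subcomplex of blocks fixing $y$. Transport in the fixed locus of any of these blocks gives a bijection $P_x\cong P_y$. It does not depend on the block, because $\Sigma_y$ is connected. These bijections are the required local trivializations, and they are natural under changes of chart. The same argument applies to sections. ∎

## 3. Twelve points on a line and sixteen meridians

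Let $Q$ be the manifold of $\mathrm{PGL}_2$-orbits of 12-tuples in $\mathbb P^1$ with no six entries equal. By Deligne and Mostow [DM, Mo], $\mathrm{PU}(\mathbb L_4^\perp)\backslash\mathbb B^9\cong Q/\mathfrak S_{12}$. The mirrors correspond to coincidences of entries, and off them this is an isomorphism of orbifolds.

An effective complex orbifold is determined by its underlying variety and its isotropy orders in codimension one. So Lemma 2.1 gives

$$X_5=[Q/(\mathfrak S_5\times\mathfrak S_{12})],$$

with $\mathfrak S_5$ acting trivially. The group $W_x$ is generated by $\mathfrak S_5$ and the transpositions of equal entries.

Consider a marking of type $\tau$ that includes a block of degree 5, and take that block as the factor $\mathfrak S_5$. Let $Q_\tau\subset Q$ be the fixed locus of the blocks, and $N_\tau\subset\mathfrak S_5\times\mathfrak S_{12}$ their common normalizer.

**Proposition 3.1.** *The orbifold $X_\tau=[Q_\tau/N_\tau]$ is connected. If the orbits of the blocks on the twelve letters have sizes $(1^{12})$, $(4,1^8)$, $(5,1^7)$ or $(5,4,1^3)$, then $\pi_1(X_\tau)=N_\tau$.*

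*Proof.* Markings of the same type are conjugate in $\mathfrak S_5\times\mathfrak S_{12}$, which gives the description. The space $Q_\tau$ is the free quotient by $\mathrm{PGL}_2$ of a Zariski open subset of some $(\mathbb P^1)^m$, so it is connected.

In the first two cases this open subset has complement of codimension at least two. In the other two, put the fivefold point at infinity. Then $Q_\tau$ is the projective space $\mathbb P(\mathbb C^{m-1}/\mathbb C)$ minus a subset of codimension at least two. In all four cases $Q_\tau$ is simply connected. ∎

Our base point $o\in K$ is the 12-tuple with multiplicities $(5,5,2)$. Thus $W_o=\mathfrak S_5^3\times\mathfrak S_2$. Let $a$ generate the last factor, and choose Coxeter generators $c_i,d_i,e_i,f_i$ for the $i$th factor. The six blocks

$$S(b_i)=\langle c_i,d_i,e_i,f_i\rangle,\qquad S(c_i)=\langle d_i,e_i,f_i\rangle$$

are indexed by $I$ and are pairwise compatible.

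Each nonempty $J\subset I$ thus defines a marking at $o$. Write $X_J$ for the orbifold of its type, based at this marking, and put $\pi_J=\pi_1(X_J)$. Put also $\pi_\emptyset=\pi_1(K,o)$. For example, $X_{c_1},X_{c_2},X_{c_3}$ are the orbifold $X_4$ with three base points. Every type of edge and of triangle occurs among the $X_J$.

We now define an element of $\pi_J$ for each node of $Y\smallsetminus J$, compatibly with the forgetful maps. A node other than $b_1,b_2,b_3$ is already an element of $W_o$, and it normalizes the blocks of $J$.

For $b_k$ it suffices to treat $J=I\smallsetminus\{b_k\}$. By Proposition 3.1,

$$\pi_{I\smallsetminus\{b_k\}}=S(c_1)\times S(c_2)\times S(c_3)\times\mathfrak S_3,$$

and $a$ is a transposition of the last factor. Let $b_k$ be one of its other two transpositions. The two choices are exchanged by $a$.

To fix the choices, look in $\pi_{b_i}=S(b_i)\times\mathfrak S_{12}$. Write $a=(p\,q)$, and let $x_j$ be the letter moved by $S(b_j)$ and fixed by $S(c_j)$. Then $b_j$ is $(p\,x_j)$ or $(q\,x_j)$, and similarly for $b_k$. So each choice of $b_j$ commutes with exactly one choice of $b_k$. When they commute, the string $Y^i\smallsetminus\{b_i\}$ is a system of Coxeter generators of $\mathfrak S_{12}$.

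Choose $b_1$ arbitrarily. Choose $b_2$ to commute with it in $\pi_{b_3}$, and $b_3$ to commute with it in $\pi_{b_2}$.

## 4. The cover of a regular neighborhood

**Theorem 4.1** (Looijenga). *A regular neighborhood of $K$ in $\mathcal X$ has a universal reflection cover, and its Galois group is isomorphic to the Bimonster.*

We deduce this from the following theorem, proved in Part II.

**Theorem 4.2.**

* **(a)** *The nodes $b_2,b_3$ commute in $\pi_{b_1}$. So our choices are symmetric in the three arms.*
* **(b)** *There is a local system $T$ on $\bar X_4$ whose monodromy at the base point of $X_{c_i}$ is a transvection representation of $Y^i$, for each $i$.*
* **(c)** *The relation $f_k=f_{kj}$ holds in $\pi_{c_i}$.*
* **(d)** *The group $\pi_{c_i}$ is generated by $Y\smallsetminus\{c_i\}$.*
* **(e)** *The orbifold $X_{4,4}$ is connected, and $\pi_{\{c_i,c_j\}}$ is generated by $Y\smallsetminus\{c_i,c_j\}$.*
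* **(f)** *Every connected component of $X_{4,4,4}$ has a point at which $W_x$ has a factor $\mathfrak S_5$.*

*Proof of Theorem 4.1.* Suppose $J$ contains some $b_i$ and $|J|\le2$. By (a) and Proposition 3.1, $\pi_J$ is the Coxeter group of $Y\smallsetminus J$. With (d) and (e), this gives:

$$\text{for }1\le|J|\le2,\ X_J\text{ is connected and }\pi_J\text{ is generated by }Y\smallsetminus J.\tag{$*$}$$

*Step 1: the relations.* Any two nodes come from a common $\pi_{b_i}$, so the Coxeter relations hold in $\pi_1(K)$. By (c) and (B1), there is a homomorphism $\psi:\mathcal G\to\pi_1(K)$ that takes each node to its namesake.

*Step 2: $\psi$ is onto.* Let $(P,p)$ be the pointed connected cover of $K$ defined by the image of $\psi$. By $(*)$, for each $v\in I$ it has a section $\sigma_v$ over $X_v$ with value $p$ at the base point. Any two sections $\sigma_v,\sigma_w$ agree on the connected orbifold $X_{\{v,w\}}$.

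Apply this to $\sigma_{c_1}$ and $\sigma_{b_3}$, and evaluate at the marking $(S(c_2),S(b_3))$ of $o$. We find that $\sigma_{c_1}$ has value $p$ at $(o,S(c_2))$, so $\sigma_{c_1}=\sigma_{c_2}$. In the same way all the $\sigma_{c_i}$ coincide, and so do all the $\sigma_{b_i}$. By Lemma 2.2, $P$ has a section over $K$. Hence $P$ has degree one.

*Step 3: torsors on $X_4$ and $X_5$.* For each $v\in I$ there is a homomorphism $\varphi_v:\pi_v\to\mathcal G$ that takes nodes to their namesakes. For $v=b_i$ it is the embedding of $\mathfrak S_5\times\mathfrak S_{12}$ given by (B3). For $v=c_i$ we have $\pi_v=\mathfrak S_4\times\pi_1(\bar X_4)$. On the second factor we take the monodromy of $T$, whose image is identified with $\langle Y^i\rangle$ by (b), (d) and (B2).

The three homomorphisms $\varphi_{c_i}$ define isomorphic torsors on $X_4$. Indeed, after transport to a common base point they have the same kernel. Their images are conjugate, factor by factor, because the symmetries of $Y$ induce inner automorphisms of $\mathcal G$. Up to conjugation they therefore differ by automorphisms of $\mathfrak S_4$ and $O^-_{10}(2){:}2$, and these are inner. The same argument applies to the $\varphi_{b_i}$.

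We obtain one torsor on $X_4$ and one on $X_5$. For each $v\in I$ there is a point $p_v$ over $(o,S(v))$ at which the monodromy is $\varphi_v$.

*Step 4: gluing.* For distinct $v,w\in I$, the homomorphisms $\varphi_v$ and $\varphi_w$ agree on $\pi_{\{v,w\}}$, by $(*)$. So there is an isomorphism between the two pull-backs to $X_{\{v,w\}}$ that takes $p_v$ to $p_w$. By Lemma 1.1 it is the only isomorphism between them. Each orbifold of edges thus has a unique gluing map, and it takes $p_v$ to $p_w$ for *every* pair $v,w$ of that type.

The cocycle condition can be checked at one point of each component of each orbifold of triangles. If a block of degree 5 is involved, this orbifold is some $X_{\{u,v,w\}}$, connected by Proposition 3.1. At its base point the gluing maps send $p_u\mapsto p_v\mapsto p_w\mapsto p_u$, so the condition holds.

On a component of $X_{4,4,4}$, take a point as in (f). The factor $\mathfrak S_5$ is compatible with the three marked blocks and spans a tetrahedron with them. The condition holds on the three faces containing $\mathfrak S_5$, hence on the fourth.

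Lemma 2.2 now gives a torsor on $K$ in which the $p_v$ become one point. Its monodromy $\varphi:\pi_1(K)\to\mathcal G$ takes nodes to their namesakes, so $\varphi\psi$ is the identity. As $\psi$ is onto, it is an isomorphism. ∎

# PART II: CUBIC THREEFOLDS

## 5. Monodromy modulo two

We use the following known results.

* **(C1)** A cubic threefold is stable exactly when its singularities have types $A_1,\dots,A_4$ [A3]. The nearby cubics then give a simultaneous versal deformation of these singularities [ACT].
* **(C2)** The moduli space of stable cubic threefolds is $\mathrm{PU}(\mathbb L_3^\perp)\backslash(\mathbb B^{10}\smallsetminus\mathcal H_c)$. The singular cubics correspond to the mirrors, and off them this is an isomorphism of orbifolds [ACT, LS, Z].
* **(C3)** A cubic with a double point $p$ has an equation $x_0q+c=0$, with $q,c$ forms in $x_1,\dots,x_4$. The curve $q=c=0$ is smooth, hence canonical of genus four, exactly when $p$ is the only singular point and has type $A_1$ or $A_2$. Singular points of the curve at smooth points of the quadric correspond to further singular points of the cubic, of the same type [CL, §3].

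By Lemma 2.1, (C1) and (C2), a point $x$ of $\bar X_4\smallsetminus C$ is a stable cubic. Its chart is the Weyl group cover of the deformation space of that cubic. Apart from the marked block, $W_x$ has one factor $\mathfrak S_{n+1}$ for each singular point of type $A_n$.

Over the smooth cubics, $H_3(-;\mathbb F_2)$ is a symplectic local system $T$ of rank 10. A meridian of the discriminant acts as the transvection in a vanishing cycle. Its square is trivial, so $T$ extends over $\bar X_4\smallsetminus C$. By the Picard–Lefschetz theory of $A_n$-singularities, the vanishing cycles of two transpositions of $W_x$ outside the marked block have product 1 exactly when the transpositions do not commute.

**Lemma 5.1.** *The local system $T$ extends over $\bar X_4$.*

*Proof.* The fundamental group of a punctured tubular neighborhood of $C$ is a central extension of $\pi_1(C)=\mathfrak S_{12}$ by the group generated by a loop $\mu$ around $C$.

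Any two Coxeter generators of $\mathfrak S_{12}$ fix a common point of $Q$. Moving off $C$ in the normal direction lifts them to transpositions in one local group. Their monodromies thus commute exactly when the generators do. Since $\mu$ is central, this remains true for any other lifts.

Choosing one such transposition over each generator gives a transvection representation of a string of eleven nodes. The monodromy of $\mu$ commutes with these transvections, so it fixes their vectors. These span, so it is trivial. ∎

Write $\Pi=\pi_1(\bar X_4)\subset\pi_{c_1}$, and let $\rho$ be the monodromy of $T$. The nodes of $Y^1$ centralize $S(c_1)$, so they lie in $\Pi$.

*Proof of 4.2(a) and (b).* Suppose some elements of $\Pi$ satisfy the Coxeter relations of a tree that contains the edge $e_2f_2$ or $e_3f_3$. Then $\rho$ is a transvection representation of that tree. Indeed, all edges of the tree are conjugate, the edge $e_jf_j$ comes from a local group, and commuting transvections have perpendicular vectors.

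By Proposition 3.1, $\pi_{\{b_i,c_1\}}$ embeds in $\pi_{b_i}$. So relations in $\pi_{b_i}$ among nodes other than $c_1$ also hold in $\pi_{c_1}$. The preceding remark therefore applies to the strings $b_1,a,b_j,\dots,f_j$ for $j=2,3$. It also applies to

$$f_2,\dots,b_2,\ a,\ b_3',\ c_3,\dots,f_3,$$

where $b_3'\in\{b_3,ab_3a\}$ is the element commuting with $b_2$ in $\pi_{b_1}$.

The eleven vectors of the last string span the fiber of $T$. The sum of those in odd positions is perpendicular to all eleven, so

$$\delta_{f_2}+\delta_{d_2}+\delta_{b_2}+\delta_{b_3'}+\delta_{d_3}+\delta_{f_3}=0.$$

Pairing with $\delta_{b_1}$ gives $\delta_{b_1}\cdot\delta_{b_3'}=0$. But the vector of $ab_3a$ is $\delta_{b_3}+\delta_a$, whose product with $\delta_{b_1}$ is 1. Hence $b_3'=b_3$, which is (a).

The Coxeter relations of $Y^1$ now hold in $\Pi$, and (b) follows for $i=1$. By (a), the other cases are symmetric, here and below. ∎

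## 6. Cubic threefolds with a node

We use two theorems of Humphries on the mapping class group $\mathrm{Mod}_4$ of genus four. It is generated by the twists about a chain of eight curves and a ninth curve meeting only the fourth [Hu1]. Its quotient by the squares of the nonseparating twists is $\mathrm{Sp}_8(\mathbb F_2)$ [Hu2].

Base $X_{4,2}$ at the marking $(S(c_1),\langle f_2\rangle)$ of $o$. Let $\Pi'$ be the image of $\pi_1(X_{4,2})$ in $\Pi$.

**Lemma 6.1.** *The orbifold $X_{4,2}$ is connected. The group $\Pi'$ is generated by $Y^1\smallsetminus\{e_2\}$, and $\rho$ is injective on it.*

*Proof.* The cubics with a single singular point, of type $A_1$ or $A_2$, form a dense Zariski open suborbifold of $\bar X_{4,2}$. Its charts normalize the discriminant, so they parametrize cubics together with their singular point. By (C3) it is the moduli orbifold of nonhyperelliptic curves of genus four. The hyperelliptic locus has codimension two, so $\pi_1(\bar X_{4,2})$ is a quotient of $\mathrm{Mod}_4$.

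A nonseparating twist is a small loop around a one-nodal curve on a smooth quadric. The corresponding cubic has two nodes, and the loop maps into the factor $\mathfrak S_2$ of $W_x$ belonging to the second node. So $\pi_1(\bar X_{4,2})$ is a quotient of $\mathrm{Sp}_8(\mathbb F_2)$, and

$$|\Pi'|\le2\,|\mathrm{Sp}_8(\mathbb F_2)|.$$

The nodes of $Y^1\smallsetminus\{e_2\}$ lie in $\Pi'$. Those in $W_o$ commute with $f_2$. Each $b_k$ is a loop in $X_{I\smallsetminus\{b_k\}}$ that centralizes $S(c_2)$, so it too preserves the marking by $f_2$.

These nodes act on $\delta_{f_2}^\perp/\langle\delta_{f_2}\rangle$. The vectors of the string $d_2,c_2,b_2,a,b_3,c_3,d_3,e_3$ form a basis of this space, and $\delta_{b_1}$ meets only the fourth. They are thus the classes of Humphries' curves, and their transvections generate $\mathrm{Sp}_8(\mathbb F_2)$. The nontrivial element $\rho(f_2)$ acts trivially on this space. Hence $\rho\langle Y^1\smallsetminus\{e_2\}\rangle$ has order at least $2\,|\mathrm{Sp}_8(\mathbb F_2)|$. Comparing the two bounds proves the lemma. ∎

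*Proof of 4.2(c).* Both sides of $f_3=f_{32}$ lie in $\Pi'$. By (b), (B1) and (B2) they have the same image under $\rho$. So they are equal. ∎

*Proof of 4.2(d).* Let $P$ be the pointed connected cover of $\bar X_4$ defined by $\langle Y^1\rangle\subset\Pi$. We show that it has degree one.

By Lemma 6.1, $P$ has a section $\sigma$ over $X_{4,2}$ through its base point. Let $x$ be a stable cubic, and $r\in W_x$ a transposition outside the marked block. We claim that $\sigma(x,r)$ is fixed by all of $W_x$.

It is fixed by the transpositions commuting with $r$, since these lie in the local group of $X_{4,2}$. Any other transposition generates with $r$ a block of degree 3. The markings $(\mathfrak S_4,\ \mathfrak S_3\supset\langle r\rangle)$ so obtained lie in one connected orbifold, because the cubics with an $A_2$-point form an irreducible family. On this orbifold, the property that $\mathfrak S_3$ fixes $\sigma$ is locally constant. It holds at $o$ for $\mathfrak S_3=\langle e_2,f_2\rangle$. This proves the claim.

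Let $\Delta\subset\mathbb P^{34}$ be the locus of singular cubics, and $\Lambda\subset\Delta$ a general pencil of cubics singular at a fixed point $p$. The curves attached to its members are smooth, or are one-nodal on a smooth quadric. So all its members are stable, by (C3).

For $x\in\Lambda$, take $r$ in the factor of $W_x$ belonging to $p$. By the claim, $\sigma(x,r)$ does not depend on $r$ and is fixed by the local monodromy. It therefore defines a section of $P$ over the complement of $\Delta$ in a neighborhood of $x$. These germs vary continuously with $x$, so they patch to a section over $N\smallsetminus\Delta$ for some neighborhood $N$ of the compact set $\Lambda$.

Now $N$ contains a general line $\Lambda'$. By Zariski's theorem, $\pi_1(\Lambda'\smallsetminus\Delta)$ maps onto $\pi_1(\mathbb P^{34}\smallsetminus\Delta)$. The latter maps onto $\Pi$, since $\mathrm{PGL}_5$ is connected and the smooth cubics are Zariski open in $\bar X_4$. So $P$ is connected over $\Lambda'\smallsetminus\Delta$ and has a section there. Its degree is one. ∎

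## 7. Cubic threefolds with an $A_3$-point

### 7.1. A normal form

A cubic with an $A_3$-point at $p=[1:0:0:0:0]$ has an equation

$$x_0q+x_1^2\ell+2x_1q'+g=0,$$

where $q,\ell,q',g$ are forms in $x_2,x_3,x_4$. The conic $q=0$ is smooth, and the line $\ell=0$ meets it in two distinct points. If the line becomes tangent and $q'$ is general, then $p$ becomes an $A_4$-point.

Choose coordinates with $q=x_2x_4-x_3^2$ and $\ell=x_3$. Add to $x_1$ and to $x_0$ linear forms in the later variables. There is a unique way to do so that makes $q'=ux_2^2+vx_4^2$ and leaves no monomial of $g$ divisible by $x_2x_4$.

The normal forms make up a vector space $A$ of dimension 9. For a given cubic and point $p$, the projective coordinate systems giving a normal form are permuted simply transitively by $(\mathbb C^\times)^2\rtimes\mu_2$. The two components correspond to the two orderings of the points $q=\ell=0$. One factor $\mathbb C^\times$ acts by $(u,v,g)\mapsto(\lambda u,\lambda v,\lambda^2g)$.

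Substitute $(x_2,x_3,x_4)=(s^2,st,t^2)$, so that $g$ becomes an arbitrary binary sextic. The line $x_2=x_3=x_4=0$ contains no singular point other than $p$. By (C3), the remaining singularities are those of the curve

$$st\,y^2+2(us^4+vt^4)y+g(s,t)=0.$$

They are governed by the octic

$$f=(us^4+vt^4)^2-st\,g.$$

A point of $A$ amounts to an arbitrary octic $f$ with square roots $u,v$ of its two extreme coefficients.

A root of $f$ of multiplicity $m\geq 2$ with $st\ne0$ gives an $A_{m-1}$-point. Near $t=0$, put $s=1$ and $\eta=y+vt^3$. The curve becomes

$$t\eta^2+2u\eta=(f-u^2)/t.$$

It is smooth along $t=0$ unless $f$ has a multiple root there. A root of multiplicity $m=2$, $m=3$ or $m\ge4$ gives two nodes, an $A_3$-point or a $D_m$-point, respectively. The same holds at $s=0$.

### 7.2. End of the proof

*Proof of 4.2(e).* The cubics whose only singularity is an $A_3$-point form a dense Zariski open suborbifold $V\subset\bar X_{4,4}$. It is the quotient by $(\mathbb C^\times)^2\rtimes\mu_2$ of the set $A^\circ\subset A$ where $f$ has simple roots. So $X_{4,4}$ is connected. Put $R=\pi_1(\bar X_{4,4})$, a quotient of $\pi_1(V)$.

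The image of $\pi_1(A^\circ)$ in $\pi_1(V)$ has index two. It consists of the loops that do not exchange the two points $q=\ell=0$. These points are exchanged by the loop $\ell=x_4-\varepsilon x_2$, with $\varepsilon$ on a small circle and $q',g$ fixed and general. That loop bounds a disk of cubics centered at one with an $A_4$-point. Its class in $R$ therefore comes from $N_{\mathfrak S_5}(\mathfrak S_4)/\mathfrak S_4$, which is trivial. So $\pi_1(A^\circ)$ maps onto $R$.

This remains true on the Zariski open set $u\ne0$, and, by scaling, on the slice $u=1$. On that slice write

$$f=\prod_{n=1}^8(s+z_n^2t),\qquad v=z_1\cdots z_8.$$

This identifies the slice with $\mathbb C^8/W(D_8)$, and the locus of multiple roots with the discriminant. A general point of the discriminant is a cubic with one extra node, so the square of a meridian is trivial in $R$. Hence $R$ is a quotient of $W(D_8)$.

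Now use the base point of $X_{\{c_1,c_2\}}$. The eight nodes $b_1,b_2,a,b_3,\dots,f_3$ centralize both blocks, so they generate a subgroup $H\subset R$. We must show that $H=R$.

These nodes form a diagram $D_8$. By (b), $\rho(H)$ is a quotient of $W(D_8)$ in which $b_1\ne b_2$. A normal subgroup of $W(D_8)$ not contained in $\{\pm1\}$ contains all even sign changes, among them $b_1b_2$. So $H$ maps onto $W(D_8)/\{\pm1\}$.

If $H\ne R$, comparing orders gives $R\cong W(D_8)$, with $H\cong W(D_8)/\{\pm1\}$ of index two. But the only subgroup of index two is the rotation subgroup, which contains $-1$, whereas $W(D_8)/\{\pm1\}$ has trivial center. So $H=R$. ∎

*Proof of 4.2(f).* Take a point of the component. If $W_x$ has no factor $\mathfrak S_5$, this point is a stable cubic with two marked $A_3$-points. Put it in normal form at the first. The second comes from a fourfold root of $f$ with $st\ne0$, or from a threefold root with $st=0$.

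Keep that root fixed and move the others slightly into general position, letting $u,v$ follow continuously. In the first case, let one of the other four roots run into the fourfold root. In the second, bring the other five together at a point with $st\ne0$.

All cubics on this path are stable, and the marked blocks persist along it. So the path stays in the component. It ends at a cubic with an $A_4$-point, where $W_x$ has a factor $\mathfrak S_5$. ∎

This completes the proof of Theorem 4.2, and with it that of Theorem 4.1.
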